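# Higher Rank Amalgams and Fusion Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a parabolic system of rank at least $3$ in a local $\mathcal{CK}$-system generates the fusion system of a group of Lie type in characteristic $p$, unless the rank, the prime and the indices of the essential subgroups involved are all bounded by an absolute constant. We do not assume that the residues are of Lie type, that the diagram is spherical, or that the amalgam has a faithful completion. All primes and fields are covered, including $\mathrm{GF}(2)$ and $\mathrm{GF}(3)$.

## 1. Introduction

The minimal parabolic subgroups of a group of Lie type in characteristic $p$ can be read off from its $p$-fusion system, since their unipotent radicals are the essential subgroups. Van Beek [vB] proved a converse in rank $2$: under a mild condition on automizers, two $\operatorname{Aut}_{\mathcal F}(S)$-invariant essential subgroups with trivial core generate a system of Lie type, or one of finitely many others. He proposed this as the first case of a classification of fusion systems containing a parabolic system. Here we carry out that classification in all higher ranks, outside a bounded range of parameters.

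Let $\mathcal F$ be a saturated fusion system on a $p$-group $S$, and let $E_1,\dots,E_n$ be distinct $\operatorname{Aut}_{\mathcal F}(S)$-invariant essential subgroups. For $\emptyset\ne J\subseteq I:=\{1,\dots,n\}$ put
$$\mathcal F_J:=\langle N_{\mathcal F}(E_j)\mid j\in J\rangle,\qquad Q_J:=O_p(\mathcal F_J),\qquad A_i:=O^p(O^{p'}(\operatorname{Aut}_{\mathcal F}(E_i))).$$
We call $E_1,\dots,E_n$ a *parabolic system of rank $n$* if the following hold.

- **(P1)** $Q_I=1$, and $Q_J$ is $\mathcal F$-centric whenever $J\neq I$.
- **(P2)** Distinct Sylow $p$-subgroups of $\operatorname{Out}_{\mathcal F}(E_i)$ intersect trivially.
- **(P3)** For $i\ne j$, either the images of $A_i$ and $A_j$ in $\operatorname{Out}_{\mathcal F}(Q_{ij})$ commute, or both $[E_i,A_i]\not\le E_j$ and $[E_j,A_j]\not\le E_i$.

Condition (P1) holds for every minimal family with trivial core in a system of parabolic characteristic $p$. Condition (P2) holds if $E_i$ lies in no other essential subgroup [vB, §3]. Condition (P3) says that each rank $2$ residue is a product, or is modulo $Q_{ij}$ a configuration of the kind treated in [vB]. Every group of Lie type of rank $n\ge3$ in characteristic $p$ provides an example.

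As in [vB], we work with *local $\mathcal{CK}$-systems*. These are the saturated systems whose automizers are $\mathcal K$-groups, that is, groups all of whose simple sections are known.

**Main Theorem.** *There is an absolute constant $C$ with the following property. Let $\mathcal F$ be a local $\mathcal{CK}$-system on a $p$-group $S$, with a parabolic system $E_1,\dots,E_n$ of rank $n\ge3$. Suppose that one of*
$$n,\quad p,\quad |S:E_1|,\ \dots,\ |S:E_n|$$
*exceeds $C$. Then $\mathcal F_I$ is saturated, and $\mathcal F_I=\mathcal F_S(G)$ for a finite group $G$ such that $F^*(G)$ is a simple group of Lie type of rank $n$ in characteristic $p$.*

Some lower bound is needed, as the $2$-fusion system of $\mathrm{PSU}_4(3)$ shows in rank $3$. We do not compute $C$. In the remaining range we neither list the systems nor bound $|S|$. As in [vB], the theorem describes the subsystem generated by the chosen essential subgroups. When these are all the essential subgroups, we obtain the following.

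**Corollary A.** *Let $\mathcal F$ be an exotic local $\mathcal{CK}$-system with $O_p(\mathcal F)=1$, in which $N_{\mathcal F}(U)$ is constrained for all $1\ne U\trianglelefteq S$. Suppose that its essential subgroups $E_1,\dots,E_n$, with $n\ge 3$, are $\operatorname{Aut}_{\mathcal F}(S)$-invariant, are pairwise incomparable and satisfy (P3), and that $Q_J\neq1$ for $J\ne I$. Then $n$, $p$ and all $|S:E_i|$ are at most $C$.*

The proof is group theoretic and takes place in the following setting.

**Hypothesis B.** We have $n=|I|\ge3$ and finite $\mathcal K$-groups $G_J$ for $J\subsetneq I$, with compatible inclusions $G_J\le G_{J'}$ for $J\subseteq J'$. Write $B:=G_\emptyset$, $Q_J:=O_p(G_J)$, $E_i:=O_p(G_i)$, $K_i:=O^p(O^{p'}(G_i))$ and $R_i:=[E_i,K_i]$. Then:

1. the $G_J$ have a common Sylow $p$-subgroup $S$, with $B=N_{G_J}(S)$ and $C_{G_J}(Q_J)\le Q_J$;
2. for $J\ne\emptyset$ we have $G_J=\langle G_j\mid j\in J\rangle$, and $G_j=N_{G_J}(E_j)$ for $j\in J$;
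3. the $E_i$ are distinct proper subgroups of $S$, and distinct Sylow $p$-subgroups of $G_i/E_i$ intersect trivially;
4. no non-trivial subgroup of $S$ is normal in every $G_i$; and
5. for $i\neq j$, either $[K_i,K_j]\le Q_{ij}$, or both $R_i\not\le E_j$ and $R_j\not\le E_i$.

**Theorem C.** *Assume Hypothesis B, and that one of $n$, $p$, $|S:E_i|$ exceeds $C$. Then the amalgam $(G_J)_{|J|\le2}$ embeds in its universal completion $G$. The group $G$ is finite, and $F^*(G)$ is a simple group of Lie type of rank $n$ in characteristic $p$. Moreover $S\in\operatorname{Syl}_p(G)$, the $G_i$ are the minimal parabolic subgroups over $B$, and $\mathcal F_S(G)=\langle\mathcal F_S(G_i)\mid i\in I\rangle$.*

The classical results on parabolic systems in groups, due to Niles [Ni], Timmesfeld [Tim] and others (see [Me]), assume that the rank $2$ residues are of Lie type. Onofrei's version for fusion systems [On] assumes this as well, and also that the diagram is classical. Stellmacher and Timmesfeld [ST] study rank $3$ amalgams without an assumption on the rank $2$ residues.

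The rank $2$ classifications in [DS] and [vB] do not supply the missing assumption. They describe the amalgam modulo $Q_{ij}$, but not the finite group which it induces on $Q_{ij}$. That group may be sporadic, or of Lie type in another characteristic, or have a non-central $p'$-core. For example, it involves $3\cdot\mathrm{Sym}(6)$ in the tilde geometries of $\mathrm M_{24}$, $\mathrm{Co}_1$ and the Monster [IS]. Our main task is to exclude such groups.

The method is a quantitative form of the critical distance of [Go] and [DS]. We conjugate an element of $Z(S)$ until it first leaves some $Q_J$. The resulting element has a very large centralizer on all subgroups of $S$ close to $Z(S)$, and this forces the residues to act on those subgroups as groups of Lie type. That is enough to show that the diagram is spherical, and then to bound the critical distance. Once the critical distance is bounded, the same estimate applies to all of $S$. Our use of torus weights in rank $3$ goes back to [Ni], and the construction of the building from reduced words follows [RT].

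Section 2 contains the results on $\mathcal K$-groups. In Section 3 we deduce the Main Theorem and Corollary A from Theorem C. Section 4 sets up the amalgam method and attaches a Coxeter group $W$ to the amalgam. Sections 5 and 6 treat the cases $|W|=\infty$ and $|W|<\infty$.

Our notation follows [AKO] and [GLS]. The letter $c$ denotes positive absolute constants, which may change between occurrences. *Large* means greater than a suitable absolute constant. The rank of a finite group of Lie type is that of its BN-pair.

## 2. Group Theory Preliminaries

Call a finite group *TI* if distinct Sylow $p$-subgroups intersect trivially. Equivalently, the normalizer of every non-trivial subgroup of a Sylow $p$-subgroup normalizes that Sylow subgroup. This property passes to quotients by normal $p'$-subgroups.

**Lemma 2.1.** *Let $S\in\operatorname{Syl}_p(G)$, $E:=O_p(G)$ and $K:=O^p(O^{p'}(G))$, and suppose that $G/E$ is TI. Then $G=KN_G(S)$, and every $N\trianglelefteq G$ with $N\cap S\not\le E$ contains $K$.*

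*Proof.* The first claim is the Frattini argument. For the second, $G=NN_G(N\cap S)=NN_G(S)$. Hence $NS\trianglelefteq G$ and $K\le O^p(NS)\le N$. ∎

**Hypothesis 2.2.** $X$ is a finite $\mathcal K$-group, $S\in\operatorname{Syl}_p(X)$ and $B:=N_X(S)$. The $E_j$, for $j\in J$ with $|J|\ge2$, are distinct proper subgroups of $S$ which are normal in $B$. The groups $G_j:=N_X(E_j)$ generate $X$, we have $O_p(G_j)=E_j$, and each $G_j/E_j$ is TI. Define $K_j$ and $R_j$ as in Hypothesis B, and call $i,j$ *adjacent* if $R_i\not\le E_j$ and $R_j\not\le E_i$. The resulting graph on $J$ is connected.

This hypothesis passes to $X/O_{p,p'}(X)$. Indeed, $O_p(X)\le E_j$, normalizers of $p$-subgroups containing $O_p(X)$ map onto normalizers, and $K_j$ has non-trivial image because $R_j$ does. We also note the following.

$(\ast)$ *A $p$-subgroup $P$ of $X$ normalized by $G_j$ lies in $E_j$.*

This holds because $N_{PE_j}(E_j)$ is a normal $p$-subgroup of $G_j$, and so equals $E_j$.

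**Lemma 2.3.** *Assume Hypothesis 2.2 and let $K:=\langle K_j\mid j\in J\rangle$.*

1. *$K\trianglelefteq X=KB$, and every $N\trianglelefteq X$ with $N\cap S\not\le O_p(X)$ contains $K$.*
2. *$X/O_{p,p'}(X)$ is almost simple, and its socle $L$ is the image of $K$.*

*Proof.* Since $G_j=K_jB$, we have $K\trianglelefteq X=KB$. If $N\cap S\le E_j$ for all $j$, then $N\cap S=N\cap E_j$ is normal in every $G_j$, and so lies in $O_p(X)$. Otherwise $K_i\le N$ for some $i$, by Lemma 2.1. Then $R_i\le N\cap S$, so $K_j\le N$ for each neighbour $j$ of $i$. Connectivity gives (1).

For (2), we may assume $O_{p,p'}(X)=1$. By (1), $K$ is the unique minimal normal subgroup. As $K=O^p(K)$, it is a direct product $L_1\times\dots\times L_t$ of non-abelian simple groups.

Let $\Pi_j$ be the set of $r$ with $S\cap L_r\not\le E_j$. It is non-empty because $j$ has a neighbour. The product of the groups $G_j\cap L_r$ for $r\in\Pi_j$ is normal in $G_j$, so it contains $K_j$. If $|\Pi_j|\ge2$, each factor centralizes an element of $S\setminus E_j$ and hence normalizes $S$. Then $S\trianglelefteq G_j$, a contradiction. So $\Pi_j=\{r(j)\}$ and $K_j\le L_{r(j)}$. For adjacent $i,j$, the condition $R_i\not\le E_j$ gives $r(i)=r(j)$. Hence $t=1$. ∎

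**Lemma 2.4.** *In Lemma 2.3, $L$ is not a large alternating group.*

*Proof.* We may suppose that $X$ is $\mathrm{Alt}(m)$ or $\Sigma:=\mathrm{Sym}(m)$, with $m$ large. Fix $j$, and put $N:=N_\Sigma(E_j)$ and $\hat E_j:=O_p(N)$. By $(\ast)$ we have $\hat E_j\cap X=E_j$, so $N=N_\Sigma(\hat E_j)$. The description of radical subgroups in [AF] gives
$$\hat E_j=\prod_\sigma P_\sigma^{\,t_\sigma},\qquad N/\hat E_j\cong\prod_\sigma\big(\mathrm{GL}_{\sigma_1}(p)\times\dots\times\mathrm{GL}_{\sigma_l}(p)\big)\wr\mathrm{Sym}(t_\sigma).$$
Here $\sigma=(\sigma_1,\dots,\sigma_l)$ runs over finite sequences of positive integers, and $P_\sigma$ is the transitive iterated wreath product of regular elementary abelian groups of orders $p^{\sigma_1},\dots,p^{\sigma_l}$. The empty sequence accounts for fixed points.

Suppose first that $p=2$ and $\hat E_j\le X=\mathrm{Alt}(m)$. Then $\sigma_1\ge2$ for each non-empty $\sigma$ which occurs, so $|\hat E_j|\le2^{3m/4}$. By Bender's theorem [Be] and the shape of its composition factors, $G_j/E_j$ has $2$-rank at most $2$. So $N/\hat E_j$ has $2$-rank at most $3$, and hence bounded order. This contradicts $|S|\ge2^{m-\log_2m-2}$.

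In all other cases $\hat S:=\hat E_jS$ is a Sylow $p$-subgroup of $\Sigma$, and $N/\hat E_j$ is TI. The group $\hat S$ does not depend on $j$, since for $p=2$ it is $N_\Sigma(S)$. By the TI property, exactly one factor in the product over $\sigma$ has order divisible by $p$. Let $\Delta_j$ be its support, $\sigma$ its type and $t:=t_\sigma$. Then $K_j$ is supported on $\Delta_j$, and $\hat E_j$ contains the pointwise stabilizer of $\Delta_j$ in $\hat S$.

Let $A^{(k)}$ be generated by the elements of $\hat S$ which move at most $p^k$ points. The normalizer of $P_\sigma$ contains a Sylow $p$-subgroup of the symmetric group on its orbit. Comparing orders and using the TI property leaves two types.

- (a) $\sigma=(1,\dots,1)$ has length $k\ge0$. Here $R_j\le A^{(k)}\le\hat E_j$. Put $h(j):=k+1$.
- (b) $p=2$, $\sigma=(1,\dots,1,2)$ and $t=1$. Here $\Delta_j$ is an $\hat S$-orbit, of length $2^k$ say. We have $R_j\le A^{(k)}$ and $A^{(k-2)}\le\hat E_j$. Put $h(j):=k$.

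Suppose $R_i\not\le E_j$. If $i$ and $j$ both have type (b), then $\Delta_i$ meets $\Delta_j$, and so $h(i)=h(j)$. Otherwise the inclusions above give $h(j)\le h(i)$, with strict inequality if both have type (a). So $h$ is constant on $J$, type (b) occurs, and $p=2$.

Now $A^{(h-2)}$ lies in every $\hat E_j$, so it is normalized by every $G_j$. This forces $h=2$. In type (a) the TI property gives $t=3$, so $|\Delta_j|\le6$ for all $j$. The subgroup of $S$ supported on the $\hat S$-orbits of length at least $8$ is therefore centralized by every $K_j$. It is non-trivial and normal in $B=S$, so it is normal in $X$. This is absurd. ∎

**Lemma 2.5.** *In Lemma 2.3, suppose that $L$ is a large group of Lie type in characteristic $p$. Then $S$ maps onto a Sylow $p$-subgroup $U$ of $L$, and the $E_j$ map onto the unipotent radicals of all the minimal parabolic subgroups over $U$. In particular, $L$ has rank $|J|$.*

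*Proof.* Assume $O_{p,p'}(X)=1$ and put $U:=S\cap L$. We may write $S=U\Phi$, where $\Phi$ consists of standard field and graph automorphisms.

Fix $j$ and let $E:=E_j\cap L$. Then $E<U$, since $j$ has a neighbour. By $(\ast)$, $E=O_p(N_L(E))$, so $P_j:=N_L(E)$ is parabolic by the Borel–Tits theorem. Put $\Lambda:=O^{p'}(P_j/E)$.

An element $u\phi\in E_j$ centralizes $U/E$. So $\phi$ is trivial on the Frattini quotient of $U/E$, and therefore centralizes $\Lambda$. Thus $E_j$ acts on $\Lambda$ as a subgroup of $U/E$. The preimage of that subgroup is normalized by $G_j$, so it equals $E$ by $(\ast)$. Hence $E_j$ centralizes $\Lambda$, and $\Lambda$ embeds in $G_j/E_j$. The TI property now shows that $P_j$ is a minimal parabolic subgroup.

Each $\phi\in\Phi$ centralizes a non-trivial element of the negative root subgroup in $P_j$. This element lies in $G_j$ and does not normalize $S$, so $\phi\in E_j$. Thus $E_j=E\Phi$, and the $P_j$ are distinct.

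Finally, $O_p(\langle P_j\mid j\in J\rangle)$ is normalized by $B$ and by every $K_j$, so it is trivial. Hence the $P_j$ exhaust the minimal parabolic subgroups over $U$. As $\Phi$ centralizes each of the groups $\Lambda$, it is trivial. ∎

**Lemma 2.6.** *There is an absolute constant $c_0>0$ with the following property. Let $X$ be a finite group and $O:=O_{p'}(X)$. Suppose that $X/O$ is almost simple, with socle $L=N/O$ a large group of Lie type whose ambient algebraic group has rank $r$. Let $V$ be a faithful $\mathrm{GF}(p)X$-module, and let $a\ne1$ be a $p$-element with*
$$\delta:=\dim[V,a]\le\exp\big(c_0\sqrt{\log|L|}\big).$$
*Then $L$ has characteristic $p$, the group $K:=O^{p'}(N)$ is quasisimple, and $\dim[V,K]\le8r\delta$.*

*Proof.* We use three known results.

- For $x\in\operatorname{Aut}(L)$ of prime order, some $8r$ conjugates of $x$ under $L$ generate $\langle L,x\rangle$ [GS].
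- A finite completely reducible linear group of degree $d$ is generated by at most $3d/2$ elements [KR].
- If $L$ is a section of a finite linear group of degree $d$, in a characteristic other than its own, then $d\ge\exp(c\sqrt{\log|L|})$.

For the third, [FT] shows that either $L$ has a non-trivial projective representation of degree at most $d$ in that characteristic, or $L\le\mathrm{Sp}_{2m}(2)$ with $2^m\le d$. In the first case $d\ge|L|^{c/r}$ by [LS], and $r\le c\sqrt{\log|L|}$. In the second case $|L|\le2^{3m^2}$.

We may assume that $a$ has order $p$. Take $X_0$ generated by $8r$ conjugates of $a$ and covering $L$. Any subgroup $X_1$ covering $L$ has $O_p(X_1)=1$, and so acts faithfully on $[V,X_1]$. As $\dim[V,X_0]\le8r\delta$, the third result shows that $L$ has characteristic $p$, provided $c_0$ is small enough.

Suppose that $K$ does not centralize $O$. By coprime action, a Sylow $p$-subgroup of $N$ normalizes but does not centralize a Sylow $\ell$-subgroup $R$ of $O$, for some prime $\ell$. The group $M:=N_X(R)$ covers $X/O$, and $C_M(R)\le O$. After conjugating $a$, we may take $X_0\le M$.

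Choose a non-trivial $p$-element $y\in X_0\cap N$ and an element $o\in R$ with $[y,o]\ne1$. Put $X_1:=\langle X_0,y^o\rangle$, so that $\dim[V,X_1]\le16r\delta$. The normal subgroup $R_1:=R\cap X_1$ contains $[y,o]$, which $y$ does not centralize. So $y$ acts non-trivially on $R_1/\Phi(R_1)$, and $L$ is a section of $\mathrm{GL}(R_1/\Phi(R_1))$. This space has dimension at most $24r\delta$, which contradicts the third result.

Hence $K$ centralizes $O$, and is quasisimple. It follows that $K\le X_0$, which gives the final bound. ∎

**Lemma 2.7.** *Let $M$ be a non-trivial irreducible $\mathrm{GF}(p)$-module for a universal group of Lie type over $\mathrm{GF}(p^f)$. Write an absolutely irreducible constituent as a Steinberg tensor product of Frobenius twists of non-trivial restricted modules $M_1,\dots,M_\nu$. Then*
$$\dim M\ \ge\ \frac f\nu\prod_s\dim M_s\ \ge\ f\max_s\dim M_s .$$

*Proof.* Suppose that the constituent has $e$ Galois conjugates, so that $\dim M=e\prod_s\dim M_s$. The set of twists which occur is invariant under translation by $e$ modulo $f$. Hence $\nu\ge f/e$. The second inequality follows from $2^{\nu-1}\ge\nu$. ∎

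## 3. Amalgams in Fusion Systems

We deduce the results on fusion systems, assuming Theorem C.

*Proof of the Main Theorem.* Let $\mathcal L$ be the centric linking locality of $\mathcal F$ [Ch]. For centric $P\trianglelefteq S$, the normalizer $N_{\mathcal L}(P)$ is a finite group with Sylow subgroup $S$ in which $P$ is self-centralizing. It realizes $N_{\mathcal F}(P)$, and $N_{\mathcal L}(P)/Z(P)\cong\operatorname{Aut}_{\mathcal F}(P)$.

Put $B:=N_{\mathcal L}(S)$ and $G_i:=N_{\mathcal L}(E_i)$. Since $E_i$ is invariant, $B\le G_i$. For $\emptyset\ne J\subsetneq I$, let $G_J$ be the subgroup of $N_{\mathcal L}(Q_J)$ generated by the $G_j$ with $j\in J$. Then $O_p(G_J)=Q_J$, and $K_i$ induces $A_i$ on $E_i$. So (P1)–(P3) give Hypothesis B. By Theorem C, $\mathcal F_I=\langle\mathcal F_S(G_i)\mid i\in I\rangle=\mathcal F_S(G)$. ∎

*Proof of Corollary A.* By the Alperin–Goldschmidt theorem, $\mathcal F=\mathcal F_I$. Each $E_i$ is a maximal essential subgroup, so (P2) holds. For $J\ne I$, the centric subgroup $O_p(N_{\mathcal F}(Q_J))$ lies in each $E_j$ with $j\in J$ and is invariant under $\operatorname{Aut}_{\mathcal F}(E_j)$. So it equals $Q_J$, and (P1) holds. Now apply the Main Theorem. ∎

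## 4. The Amalgam Method

For the rest of the paper we assume Hypothesis B. The *diagram* is the graph on $I$ in which $i$ and $j$ are adjacent when $R_i\not\le E_j$ and $R_j\not\le E_i$. For $J\subsetneq I$ put $K_J:=\langle K_j\mid j\in J\rangle\trianglelefteq G_J$.

**Lemma 4.1.** *If $i\ne j$ are not adjacent, then $K_j$ normalizes $K_i$, and so $G_iG_j=G_jG_i$. The diagram is connected.*

*Proof.* As $[K_i,K_j]\le Q_{ij}$, the group $K_j$ normalizes $O^p(K_iQ_{ij})=K_i$. Suppose that $I=J\sqcup J'$, with $J\neq\emptyset$, $|J'|\ge2$ and no edges between the parts. Then $K_J\trianglelefteq G_{J\cup\{j\}}$ for every $j\in J'$. So the non-trivial group $O_p(K_J)$ is normal in every $G_i$, a contradiction. ∎

Let $\mathcal J$ be the set of connected subsets of $I$ of size $n-1$. Every connected proper subset of $I$ lies in a member of $\mathcal J$. For $J\in\mathcal J$, the group $G_J$ satisfies Hypothesis 2.2, and we write $L_J$ for the simple group given by Lemma 2.3. Put
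$$D:=\max_{J\in\mathcal J}|S:Q_J|.$$
The numbers $p$ and $|S:E_i|$ are at most $D$. Also $n$ is bounded in terms of $D$, since the $E_j/Q_J$ are distinct. So **we may assume that $D$ is large**.

Let $V_0:=\Omega_1(Z(S))$. As long as $V_k\le Q_J$ for all $J\in\mathcal J$, put
$$V_{k+1}:=\langle V_k^{G_J}\mid J\in\mathcal J\rangle\le S .$$
By Hypothesis B(4) this chain increases strictly. So there is a least $b\ge1$ with $V_b\not\le Q_{J_0}$ for some $J_0\in\mathcal J$. We call $b$ the *critical distance*. Choose $z\in V_0$ and elements $g_t\in G_{J_t}$, with $J_t\in\mathcal J$, such that
$$a:=z^{g_1\cdots g_b}\notin Q_{J_0}.$$
Here the conjugations are performed one at a time, each within its own group $G_{J_t}$. Having chosen $a$, we **redefine $V_k:=S$ for all $k\ge b$**. For $J\in\mathcal J$ put
$$Y_{J,k}:=\langle(V_k\cap Q_J)^{G_J}\rangle\le V_{k+1}\cap Q_J .$$

**Lemma 4.2.** *For each $J\in\mathcal J$ there is $a_J\in S\setminus Q_J$ such that $|V_k:C_{V_k}(a_J)|\le D^{2k+2}$ for all $k$.*

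*Proof.* Put $a_t:=z^{g_1\cdots g_t}$. We show by induction on $t$ that
$$|V_k:C_{V_k}(a_t)|\le D^{\max(0,\,k+t-b)}\qquad(0\le k\le b).$$
This is clear for $t=0$. If $k<b$, conjugation by $g_t^{-1}$ carries $V_k$ into $V_{k+1}$ and $a_t$ to $a_{t-1}$, which gives the bound. If $k=b$, then
$$|S:C_S(a_t)|\le D\,|Q_{J_t}:C_{Q_{J_t}}(a_t)|\le D\,|S:C_S(a_{t-1})|.$$
In particular, $|V_k:C_{V_k}(a)|\le D^k$ for all $k$.

Some $G_{J_0}$-conjugate $a'$ of $a$ lies in $S\setminus E_i$ for some $i\in J_0$. Otherwise $\langle a^{G_{J_0}}\cap S\rangle$ would be normal in $G_{J_0}$. If $i\in J$, take $a_J:=a'$. If not, then $i$ has a neighbour $j\in J$. By Lemma 2.1, $R_i\le[E_i,\langle a'^{\,G_i}\rangle]$. So some commutator $[x,a'^{\,g}]$, with $x\in E_i$ and $g\in G_i$, lies outside $E_j$. Take this commutator as $a_J$.

In both cases $a_J$ is a product of at most two $G_{J_0}$-conjugates of $a^{\pm1}$. Its centralizer in $Y_{J_0,k}$ therefore has index at most $D^{2k+2}$. This proves the lemma for $k<b$. For $k\ge b$, the same argument applied to $Q_{J_0}$ gives $|S:C_S(a_J)|\le D^{2b+1}$. ∎

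Fix an integer $k$ with $1\le k\le(\log D)^2$. For $J\in\mathcal J$, let $\mathcal V_J$ be the direct sum of the factors in a $G_J$-chief series of $Y_{J,k}$. Put
$$C_J:=O^p(C_{G_J}(\mathcal V_J)),\qquad X_J:=G_J/C_JQ_J .$$
Then $C_J$ centralizes $Y_{J,k}$. If $k<b$ we have $V_k\le Y_{J,k}$. If $k\ge b$ we have $Y_{J,k}=Q_J$, and so $C_J=1$. In either case **$C_J$ centralizes $V_k$**.

**Proposition 4.3.** *The following hold for every $J\in\mathcal J$.*

1. *The image of $K_J$ in $X_J$ is a quasisimple group of Lie type of rank $n-1$ in characteristic $p$, with Sylow subgroup $S/Q_J$.*
2. *In the action of $X_J$ on the building of $L_J$, the image of $B$ is a chamber stabilizer, and the images of the $G_j$ are the stabilizers of the panels on that chamber.*
3. *$|S:Q_J|\ge D^{c}$.*
4. *$\dim[\mathcal V_J,K_J]\le c\,nk\log_pD$.*

*Proof.* We first check that $K_J$ does not centralize $Y_{J,1}$. This is clear if $b=1$, so suppose that $b>1$ and that $K_J$ centralizes $V_1$. Write $J=I\setminus\{i\}$, and let $j$ be a neighbour of $i$. Then $R_j$ centralizes $\langle V_0^{G_i}\rangle\le V_1$, and hence so does $K_i$, by Lemma 2.1. So $V_0$ is normal in every $G_l$, a contradiction.

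By Lemma 2.3(1), it follows that $C_{G_J}(\mathcal V_J)$ has Sylow subgroup $Q_J$, and so equals $C_JQ_J$. Thus $X_J$ is faithful on $\mathcal V_J$, and $X_J/O_{p'}(X_J)$ is almost simple with socle $L_J$. By Lemma 4.2, the image of $a_J$ is a non-trivial $p$-element with
$$\dim[\mathcal V_J,a_J]\le(2k+4)\log_pD\le c(\log D)^3 .$$

Suppose that (3) holds for $J$. Then $\log|L_J|\ge c\log D$, so $L_J$ is of Lie type by Lemma 2.4. As $D$ is large, Lemma 2.6 applies. Together with Lemma 2.5, it gives (1) and (4). It also gives (2), because $O_{p'}(X_J)$ centralizes the image of $S$ and so lies in the image of $B$.

It remains to prove (3). It holds for a set $J^*$ with $|S:Q_{J^*}|=D$, so (1) and (2) hold for $J^*$. For any other $J$ we have $|S:Q_J|\ge|S:Q_{J\cap J^*}|$. The right side is the $p$-part of the order of a Levi factor of a maximal parabolic subgroup of $L_{J^*}$. Since $L_{J^*}$ has rank at least $2$, this is at least $D^c$. ∎

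If $i,j$ lie in some $J\in\mathcal J$, let $m_{ij}$ be the corresponding entry of the Coxeter matrix of $L_J$. This does not depend on $J$, because $|S:Q_{ij}|$ is a product of $m_{ij}$ factors, alternately $|S:E_i|$ and $|S:E_j|$. We have $m_{ij}=2$ exactly when $i$ and $j$ are not adjacent. A pair lying in no member of $\mathcal J$ is not adjacent, and we set $m_{ij}:=2$.

Let $W=\langle s_i\mid i\in I\rangle$ be the resulting irreducible Coxeter group, with simple roots $\alpha_i$. All its proper standard parabolic subgroups are finite.

## 5. $|W|=\infty$

We show that this case does not occur. If $W$ is infinite, then it is affine, or it is compact hyperbolic and $n\le5$ [Hu, §§6.8–6.9]. We divide the argument according to the size of $n$.

### 5.1. $n>n_0$

**Proposition 5.1.** *There is an absolute constant $n_0\ge3$ such that $W$ is finite if $n>n_0$.*

*Proof.* Suppose that $W$ is infinite and $n\ge10$. Then $W$ has type $\tilde A$, $\tilde B$, $\tilde C$ or $\tilde D$. Take $k=1$, and choose $i$ with $[V_0,K_i]\ne1$.

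In type $\tilde A$, delete a node opposite $i$. In the other types, delete an end node at the end of the diagram farther from $i$. We obtain $J\in\mathcal J$ containing $i$ such that one of the following holds:

- $J$ has type $A$, and $i$ has distance at least $n/2-3$ from both ends;
- $J$ has type $B$ or $D$, and $i$ has distance at least $n/2-3$ from the end of the long simply laced tail.

Let $Y:=\langle V_0^{G_J}\rangle\le Y_{J,1}$. The group $K_i$ acts non-trivially on $C_Y(E_i)$. Hence it acts non-trivially on $C_M(E_i)$ for some $K_J$-composition factor $M$ of $Y$. By Smith's theorem [GLS, 2.8.11], one of the restricted tensor factors of $M$ has a highest weight which is non-zero at a simple root belonging to the node $i$. By the choice of $J$, the Weyl orbit of this weight has size at least $2^{n/2-3}$.

Let $L_J$ be defined over $\mathrm{GF}(p^f)$. Lemma 2.7 and Proposition 4.3(3),(4) give
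$$f\,2^{n/2-3}\le\dim M\le c\,n\log_pD\le c\,n^3f .$$
This bounds $n$. ∎

### 5.2. $n\le n_0$

By Proposition 4.3(3), every $L_J$ is now defined over a large field. We first construct a torus on which $W$ acts. The construction does not assume that $W$ is infinite, and we use it again in Section 6.1.

Fix $k\ge2$, put $V:=V_k$, and let $H$ be a Hall $p'$-subgroup of $B$. The image of $H$ in $X_J$ is the pointwise stabilizer of an apartment. It fixes exactly two chambers in each panel of that apartment.

For $i\in I$, let $N_i$ be the intersection of the groups $K_i\cap C_JE_i$ over all $J\in\mathcal J$ containing $i$. By Proposition 4.3 and Lemma 2.1, $K_i/N_i$ is a perfect central extension of a simple group of rank $1$ by a $p'$-group. So it is a quotient of a group $\Lambda_i\cong\mathrm{SL}_2(q)$, $\mathrm{SU}_3(q)$ or $\mathrm{Sz}(q)$.

The image of $H\cap K_i$ lifts to a Cartan subgroup of $\Lambda_i$, which we parametrize in the standard way as
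$$T_i=\{h_i(t)\mid t\in\mathrm{GF}(q_i)^\times\}.$$
Here $q_i=q^2$ in the unitary case, and $q_i=q$ otherwise. Each element of $T_i$ is represented in $H\cap K_i$, uniquely modulo $C_H(V)$.

For $J\in\mathcal J$, the $\Lambda_i$ with $i\in J$ are the rank $1$ subgroups of the universal version $\tilde L_J$ of $L_J$, and $\prod_{i\in J}T_i$ is its Cartan subgroup. The images of $T_i$ and $T_j$ in $H/C_H(V)$ commute. For adjacent $i,j$ this is seen in $X_J$, and otherwise it follows from Hypothesis B(5). So
$$T:=\prod_{i\in I}T_i$$
acts on $V$. Since $V\ge Y_{J,1}$, the group $C_H(V)$ centralizes $L_J$. Hence $T$ acts on each $\tilde L_J$. It centralizes the Cartan subgroup, so it acts by diagonal automorphisms.

Let $\tilde n_i\in\Lambda_i$ be a standard Weyl element. For $\tau\in T$ we have $[\tau,\tilde n_i]\in T_i$, and we put $\tau^{s_i}:=\tau[\tau,\tilde n_i]$. For $i\in J=I\setminus\{l\}$, this is conjugation by $\tilde n_i$ in $\tilde L_J\rtimes T_l$. For non-adjacent $i,j$, the group $T_i$ centralizes $\Lambda_j$, so $s_i$ and $s_j$ commute. Thus $W$ acts on $T$. It acts on characters $\mu:T\to\overline{\mathrm{GF}(p)}^\times$ by $(w\mu)(\tau):=\mu(\tau^w)$.

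By a Frattini argument in $K_iH$, we may represent $\tilde n_i$ by an element $n_i\in K_i$ which normalizes $HC_J$, for some $J\ni i$. As $C_J$ centralizes $V$, we obtain the following.

$(\dagger)$ *If $Z\le V\cap E_i$ is $T$-irreducible with eigencharacter $\mu$, and $Z^{n_i}\le V$, then $Z^{n_i}$ is $T$-irreducible with eigencharacter $s_i\mu$.*

Say that $\mu$ has *sign* $+$, $0$ or $-$ at $i$ if $\mu(h_i(t))=t^e$ for an integer $e$ of that sign, where the base-$p$ digit sum of $|e|$ is bounded in terms of $k$. A positive multiple of $q_i-1$ has digit sum at least $(p-1)\log_pq_i$. So the sign, when it exists, is unique once $D$ is large in terms of $k$. Galois conjugate characters have the same signs.

Let $Z_0\le V_0$ be $T$-irreducible, with eigencharacter $\lambda$.

**Lemma 5.2.** *The character $\lambda$ has sign $+$ or $0$ at every $i$, and sign $+$ at some $i$. Moreover $|Z_0|\ge D^c$, with $c$ independent of $k$.*

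*Proof.* The group $\langle Z_0^{K_i}\rangle$ is a $\Lambda_i$-module contained in $Y_{J,1}$. By Proposition 4.3, its non-trivial composition factors have dimension at most $c\log_pq_i$. After extending scalars, let $v$ be a $\lambda$-eigenvector in $Z_0$. It is fixed by a Sylow $p$-subgroup of $\Lambda_i$.

If $\lambda$ is trivial on $T_i$, then $v$ generates a quotient of $1\oplus\mathrm{St}$. The Steinberg module is too large, so $\Lambda_i$ fixes $v$. This cannot happen for every $i$, since then $\langle Z_0^B\rangle$ would be normal in every $G_i$.

If $\lambda$ is non-trivial on $T_i$, then $v$ maps to a highest weight vector of a non-trivial irreducible quotient of the module it generates. By Lemma 2.7, this quotient has boundedly many tensor factors, each of bounded dimension. So $\lambda(h_i(t))=t^e$, where $e>0$ has digit sum at most $c$.

For such an $i$, write $|Z_0|=p^d$. Then $q_i-1$ divides $e(p^d-1)$, whose digit sum is at most $cd(p-1)$. So $d\ge c\log_pq_i$, and the bound on $|Z_0|$ follows. ∎

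Let $I_0\subsetneq I$ be the set of nodes at which $\lambda$ has sign $0$. Choose a point $x$ in the closed fundamental chamber of $W$ with $\langle x,\alpha_i\rangle=0$ exactly for $i\in I_0$.

**Lemma 5.3.** *If $\ell(w)\le2k+1$, then the sign of $w\lambda$ at $i$ is the sign of $\langle wx,\alpha_i\rangle$.*

*Proof.* The reflection $s_i$ acts on $T_i$ as inversion followed by a field automorphism. So we may assume that $\beta:=w^{-1}\alpha_i$ is positive. It is enough to show that
$$h_i(t)^w=\prod_jh_j(t^{e_j}),$$
where the $e_j\ge0$ have digit sums bounded in terms of $\ell(w)$, and $e_j>0$ exactly when $\alpha_j$ occurs in $\beta$.

Suppose first that $w\in\langle s_i,s_j\rangle$. The claim is trivial if $m_{ij}=2$, so we compute in some $\tilde L_J$. There $h_i(t)$ is a product of simple coroots of the algebraic group, taken over an orbit of the graph symmetry and evaluated at $p$-power powers of $t$. The element $w$ carries these to positive coroots, which gives the claim.

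In general, take $j$ with $w^{-1}\alpha_j<0$. Write $w^{-1}=vu$, with $1\ne u\in\langle s_i,s_j\rangle$ and $v$ of minimal length in its coset. Then $u\alpha_i$, $v\alpha_i$ and $v\alpha_j$ are all positive [Hu, §5.4]. The claim follows by induction on $\ell(w)$. No cancellation occurs, and digit sums are subadditive and submultiplicative. ∎

**Proposition 5.4.** *If $n\le n_0$, then $W$ is finite.*

*Proof.* Suppose not. We claim that for $\ell(w)\le k$ there is a $T$-irreducible subgroup $Z_w\le V_{\ell(w)}$ with eigencharacter $w\lambda$. By $(\dagger)$ and induction, it suffices to show that $Z_w\le E_i$ for all $i$ when $\ell(w)<k$.

If $Z_w\not\le E_i$, then $w\lambda$ occurs in $S/E_i$. So $s_iw\lambda$ is Galois conjugate to $(w\lambda)^{-1}$. Put $r:=w^{-1}s_iw$. By Lemma 5.3, $\langle rx,\alpha_j\rangle\le0$ for all $j$. Hence $r$ sends every positive root $\beta$ with $\langle x,\beta\rangle>0$ to a negative root, and there are only finitely many such $\beta$. The remaining positive roots belong to the finite group $W_{I_0}$. So $W$ is finite, contrary to assumption. This proves the claim.

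If $Z_w\cong Z_{w'}$ as $T$-modules, then $w^{-1}w'\lambda$ is Galois conjugate to $\lambda$. By Lemma 5.3, $w^{-1}w'x$ lies in the closed fundamental chamber, so $w^{-1}w'\in W_{I_0}$.

There are finitely many possibilities for $W$. Each acts cocompactly on a Euclidean or hyperbolic space of dimension $n-1\ge2$, and so has at least quadratic growth. Therefore $V$ has at least $ck^2$ pairwise non-isomorphic non-trivial $T$-composition factors, each of order $|Z_0|$. By coprime action and Lemma 5.2,
$$|V:C_V(T)|\ge D^{ck^2}.$$

On the other hand, $|V:V\cap Y_{J,k}|\le D$, so Proposition 4.3(4) gives
$$|V:C_V(T)|\le\prod_i|V:C_V(T_i)|\le D^{ck}.$$
The constants in these two estimates do not depend on $k$. We obtain a contradiction by choosing first $k$ large and then $D$ large. ∎

## 6. $|W|<\infty$

Let $w_0$ be the longest element of $W$, and let $\ell$ be its length. By Proposition 4.3(1), $\ell\le cn^2\le c\log D$.

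**Proposition 6.1.** *We have $b\le\ell+1$.*

*Proof.* Suppose that $b>k:=\ell+1$. Let $\Omega$ be the set of elements $v^{g_1\cdots g_m}$ with $v\in V_0$, $m\le\ell$ and $g_t\in G_{i_t}$.

For adjacent $i,j\in J$, Proposition 4.3(2) gives
$$G_iG_jG_i\cdots\subseteq C_J\,G_jG_iG_j\cdots,$$
with $m_{ij}$ alternating factors on each side. Also, $C_J$ centralizes $V_k$. For non-adjacent $i,j$ we have $G_iG_j=G_jG_i$. So in an expression $v^{g_1\cdots g_m}$ with $m\le k$, we can apply any braid move to the word $(i_1,\dots,i_m)$ without changing the element.

A word of length $\ell+1$ is not reduced. By Tits's solution of the word problem, braid moves transform it into a word with two equal consecutive letters, which can then be merged. So $\Omega$ is invariant under every $G_i$. This contradicts Hypothesis B(4). ∎

From now on take $k:=\max(b,2)$. Then $V_k=S$ and $C_J=1$, so $X_J=G_J/Q_J$ for all $J\in\mathcal J$.

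For a word $f=(i_1,\dots,i_m)$, define the $(B,B)$-biset
$$M(f):=(G_{i_1}\setminus B)\times_B\cdots\times_B(G_{i_m}\setminus B),\qquad M(\emptyset):=B,$$
where $\setminus$ denotes set difference.

**Lemma 6.2.** *Let $J\subsetneq I$ with $|J|\le3$. For each reduced word $f$ in $J$, the multiplication map $M(f)\to G_J$ is injective. Its image depends only on the element of $W_J$ represented by $f$, and these images partition $G_J$.*

*Proof.* If $J$ lies in a member of $\mathcal J$, this is the statement that $G_J/B$ is a residue of a building.

Otherwise $J$ is disconnected, and so has an isolated node $i$. Put $J':=J\setminus\{i\}$. By Lemma 4.1, $G_J=G_iG_{J'}=G_{J'}G_i$. The subgroup $B$ is maximal in $G_i$. Also $G_i\not\le G_{J'}$, since $G_i$ does not normalize $Q_{I\setminus\{i\}}$. So $G_i\cap G_{J'}=B$, and multiplication identifies both $G_i\times_BG_{J'}$ and $G_{J'}\times_BG_i$ with $G_J$. This proves the lemma for $|J|=2$. For $|J|=3$, use the case $|J|=2$ to move the letter $i$ to the front of the word. ∎

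In particular, a braid move between reduced words $f$ and $f'$ induces an isomorphism of bisets $M(f)\to M(f')$. We need the following property.

$(\ddagger)$ *Every sequence of braid moves from a reduced word $f$ back to itself induces the identity on $M(f)$.*

By a theorem of Tits [Ro, Theorem 2.17], such a sequence decomposes into inessential sequences and sequences which alter only a subword in three letters. The inessential ones undo a move, or interchange two moves on disjoint subwords, and they induce the identity. If $n\ge4$, the others induce the identity by Lemma 6.2, because braid moves preserve products. So $(\ddagger)$ holds for $n\ge4$.

### 6.1. $n=3$

We use $H$, $T$ and the $n_i$ from Section 5.2. Now $T$ acts on $S$, and each $n_i$ normalizes $H$.

Let $\Theta(\alpha_i)$ be the multiset of $T$-composition factors of $S/E_i$, and put $\Theta(w\alpha_i):=w\Theta(\alpha_i)$. This is well defined. Indeed, an element of $W$ carrying one simple root to another is a product of elements of rank $2$ standard parabolic subgroups, each doing the same [De]. In rank $2$, the multiset $\Theta(\beta)$ consists of the composition factors of the root subgroup for $\beta$.

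For distinct positive roots $\beta$ and $\gamma$, the multisets $\Theta(\beta)$ and $\Theta(\gamma)$ have no common member. To see this, conjugate both roots into a rank $2$ standard subsystem. They are not proportional and the fields are large, so the characters which occur have different kernels on the corresponding split torus.

**Lemma 6.3.** *Property $(\ddagger)$ holds when $n=3$.*

*Proof.* For a reduced word $f=(i_1,\dots,i_m)$, put $n_f:=(n_{i_1},\dots,n_{i_m})\in M(f)$. Then $n_fB$ is the only fixed point of $H$ on $M(f)/B$. So its stabilizer $S_w$ in $S$ depends only on the element $w$ represented by $f$. If $\ell(s_iw)>\ell(w)$, then
$$(S_{s_iw})^{n_i}=S_w\cap E_i .$$

We prove two statements together, by induction on $\ell(w)$.

- The $T$-composition factors of $S$ are those of $S_w$ together with the $\Theta(\beta)$, for $\beta>0$ with $w^{-1}\beta<0$.
- If $\ell(s_iw)>\ell(w)$, then $S=E_iS_w$.

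The first statement for $w$ implies the second, because $\alpha_i$ is not one of these roots $\beta$. The second statement and the displayed formula then give the first for $s_iw$.

In the situation of the second statement, $B=HE_iS_w$. By induction, this gives
$$M(f)=Bn_fB .$$

Put $P:=S_{w_0}$. Fix $i$, and let $w:=s_iw_0$. Both $w$ and $s_i$ are prefixes of $w_0$, so $P\le S_w\cap E_i=P^{n_i}$. Hence $P=S_w\cap E_i$, and this group is normalized by $\langle S_w,n_i\rangle$. Since $S=E_iS_w$, we have $G_i=\langle S_w,n_i\rangle B$. So $\langle P^B\rangle\trianglelefteq G_i$. This holds for every $i$, so $P=1$. As $C_S(H)$ fixes the unique fixed point of $H$, we conclude that $C_S(H)=1$.

It follows that $n_i$ and $\tilde n_i$ have the same image in each $X_J$ with $i\in J$. Indeed, both images normalize the image of $H$, and they agree modulo $E_i$. Standard Weyl elements satisfy the braid relations. So for adjacent $i,j$, the elements $n_i$ and $n_j$ satisfy the braid relation modulo $Q_{ij}$. For non-adjacent $i,j$, they do so by Hypothesis B(5).

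In both cases the discrepancy lies in $N_{Q_{ij}}(H)\le C_S(H)=1$. Hence a braid move from $f$ to $f'$ carries $n_f$ to $n_{f'}$. A closed sequence of moves therefore fixes $n_f$, and so is the identity on $M(f)=Bn_fB$. ∎

### 6.2. The completion

*Proof of Theorem C.* By Propositions 5.1 and 5.4, $W$ is finite. By $(\ddagger)$, the bisets $M(f)$ for the reduced words $f$ representing $w\in W$ are canonically identified with a single biset $M(w)$. Put
$$\Gamma:=\bigsqcup_{w\in W}M(w).$$
For $|J|\le2$, Lemma 6.2 gives
$$\Gamma=\bigsqcup_{w}M(w)\times_BG_J,$$
where $w$ runs over the shortest representatives of the cosets $wW_J$. So $G_J$ acts freely on $\Gamma$ on the right. These actions are compatible with the inclusions. Hence the universal completion $G$ acts on $\Gamma$, and the groups $G_J$ with $|J|\le2$ embed in $G$.

Multiplication defines a $G$-equivariant map $\pi:\Gamma\to G$, which is therefore surjective. We have $1\cdot\pi(\gamma)=\gamma$ for all $\gamma\in\Gamma$, so $\pi$ is a bijection. Thus $G$ is finite. Moreover, for a reduced word $f$ representing $w$, the chambers $gB$ and $g'B$ are joined by a gallery of type $f$ exactly when $g^{-1}g'\in M(w)$. This says that $G/B$ is a building of type $W$. It is finite, thick and irreducible, of rank $n\ge3$.

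By Tits's classification [Ti], $G/B$ is the building of a simple group $L$ of Lie type of rank $n$, and its automorphism group is $\operatorname{Aut}(L)$. Its panels have size $1+|S:E_i|$. So $L$ has characteristic $p$, the index $|G:B|$ is congruent to $1$ modulo $p$, and $S\in\operatorname{Syl}_p(G)$.

The kernel of the action of $G$ on $G/B$ lies in $B$ and is normal in every $G_i$. It is a $p'$-group by Hypothesis B(4), and so is trivial by Hypothesis B(1). Hence $G\le\operatorname{Aut}(L)$.

Each $K_J$ with $J\in\mathcal J$ is perfect, by Lemma 2.3. So $K:=\langle K_J\mid J\in\mathcal J\rangle$ lies in $L$. It is chamber transitive, since $G=KB$. By Seitz's theorem [Se], a large simple group of Lie type of rank at least $2$ has no proper chamber transitive subgroup. So $K=L=F^*(G)$, and the $G_i$ are the minimal parabolic subgroups over $B$.

Finally, suppose that $P\le S$ and $P^g\le S$, where $g=g_1\cdots g_m\in M(f)$ with $f$ reduced and $m\ge1$. Then $P$ fixes $gB\in M(f)/B$, and so it fixes $g_1B$. Hence $P^{g_1}\le S$. By induction on $m$, conjugation by $g$ on $P$ is a composite of morphisms from the systems $\mathcal F_S(G_i)$. Therefore $\mathcal F_S(G)=\langle\mathcal F_S(G_i)\mid i\in I\rangle$. ∎
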